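\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{paralist}

\newcommand{\class}[1]{\mathscr{#1}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\bij}{\mathrm{bij}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Clogic}{\mathrm{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{On the Expressive Power of Hereditary Right Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The right profile of a graph $G$ lists the numbers of homomorphisms from
$G$ to other graphs, and the left profile lists the numbers of
homomorphisms to $G$. Each determines $G$ up to isomorphism. Atserias,
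Kolaitis, and Wu proved that no restriction of the right profile captures
fractional isomorphism or cospectrality, and they asked for general
characterizations, also in the presence of weights. We give two such
characterizations for hereditary classes of weighted graphs. First, the
right profile restricted to such a class captures isomorphism if and only
if the edge weights satisfy no multilinear identity; if they satisfy one,
then it does not even determine fractional isomorphism. In particular,
forbidding a single induced subgraph in the targets already makes the right
profile miss distinctions made by color refinement. Second, the left
profile restricted to a class closed under subgraphs and subdivisions is
determined by a hereditary right profile weaker than isomorphism if and
only if that class excludes a star as a minor. Thus the spectrum is so
determined, while homomorphism counts from trees are not. We also show that
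weighted targets need $\Omega(\sqrt n)$ vertices to determine fractional
isomorphism of $n$-vertex graphs, and we answer the question of Atserias,
Kolaitis, and Wu about the fractional clique number.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph $G$ can be studied by counting the homomorphisms that arrive at it
or those that leave it. Lov\'asz \cite{Lovasz67} proved that the \emph{left
profile} of $G$, consisting of the numbers $\hom(F,G)$, determines $G$ up
to isomorphism. Chaudhuri and Vardi \cite{CV93} proved the same for the
\emph{right profile}, consisting of the numbers $\hom(G,F)$. In both cases,
one obtains a relaxation of isomorphism by letting $F$ range over a fixed
class only.

Much is known on the left. Dvo\v{r}\'ak \cite{Dvorak10} and Dell, Grohe,
and Rattan \cite{DGR18} showed that trees yield fractional isomorphism and
that graphs of bounded treewidth yield equivalence in counting logics.
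Cycles yield cospectrality, and planar graphs yield quantum isomorphism
\cite{MR20}. Rather small classes can already yield isomorphism itself; the
$2$-degenerate graphs are an example \cite{Dvorak10}. Which classes do so
has become a central question of the area \cite{Roberson22,NS26}.

On the right, the targets $F$ are often given real weights, and the
resulting invariants are the partition functions of spin models. They
include the chromatic, independence, and Tutte polynomials. Their power to
distinguish graphs was studied by Garijo, Goodall, and Ne\v{s}et\v{r}il
\cite{GGN11} and by Markstr\"om \cite{Markstrom14}. Atserias, Kolaitis, and
Wu \cite{AKW21} began the comparison of the two sides. They proved that
fractional isomorphism, equivalence in counting logics, and cospectrality
are not captured by the right profile restricted to any class of graphs.
They proposed to extend the study to weighted graphs and to look for
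characterizations of what restricted profiles can express.

The proofs in \cite{AKW21} show that a right profile with a non-bipartite
target \emph{separates} some graphs that these relations identify. They
leave open whether a right profile that is weaker than isomorphism can
\emph{determine} one of these relations, that is, separate all the graphs
that the relation separates. They also leave open which restrictions of the
right profile are weaker than isomorphism in the first place. For instance,
is every graph determined by its numbers of homomorphisms to perfect
graphs?

In this paper, we answer both questions for \emph{hereditary} classes of
targets, that is, classes closed under induced subgraphs. Our first main
result is an all-or-nothing theorem. Say that a class of weighted graphs
\emph{satisfies an identity} if some non-zero multilinear polynomial
vanishes on the edge weights spanned by every tuple of distinct vertices of
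every member. If a hereditary class satisfies no identity, then its right
profile captures isomorphism. If it satisfies one, then its right profile
does not determine fractional isomorphism. For unweighted graphs, this
means that the Chaudhuri-Vardi theorem holds for no proper hereditary
class, in sharp contrast with Dvo\v{r}\'ak's result on $2$-degenerate
graphs. It also means that a hereditary right profile that is as strong as
color refinement is already a complete invariant.

Our second main result tells which left profiles survive such a
restriction. Let $\class L$ be a class of graphs closed under subgraphs and
subdivisions. We prove that the left profile restricted to $\class L$ is
determined by some hereditary right profile weaker than isomorphism if and
only if $\class L$ excludes a star as a minor. So cospectrality and
fractional isomorphism, which behave alike in \cite{AKW21}, fall on
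opposite sides of a dichotomy. As a consequence, isomorphism is the only
relation captured both on the left by such a class and on the right by a
hereditary class of graphs.

We then turn to quantitative questions. For targets with at most $q$
vertices and arbitrary weights, we construct graphs with $O(q^2)$ vertices
that have the same right profile and are not fractionally isomorphic. That
non-isomorphic graphs with the same such profile exist at all was
conjectured in \cite{Markstrom14}. For general hereditary classes, we show
that exponential size is unavoidable. Finally, we settle the open problem
on the fractional clique number stated in \cite{AKW21}.

Our proofs draw on several earlier ideas. Gadgets that tell even from odd
permutations are used in graph reconstruction; see Ivanov \cite{Ivanov26}
and, for earlier examples in a similar spirit, N\'ydl \cite{Nydl92}. We
combine such a gadget with a determinant. The simulation of edge
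contraction by a linear combination of subdivisions follows the contractors
and connectors of Lov\'asz and Szegedy \cite{LS09}; see also
\cite{Dvorak10}. The small examples use the parity gadget of Cai, F\"urer,
and Immerman \cite{CFI92}. The closest earlier result to our first theorem
is due to Miezaki et al.\ \cite{MMNST24}, who showed that a family of
vertex-weighted targets containing every graph as an induced subgraph gives
a complete invariant. Our theorem implies the converse.

\section{Preliminaries and Basic Concepts}\label{sec:prelims}

Graphs are finite, undirected, simple, and non-empty. Classes are non-empty
and closed under isomorphism, and $\class G$ is the class of all graphs. We
write $[n]=\{1,\dots,n\}$. For a graph $G$, we denote its complement by
$\overline G$ and its adjacency matrix by $A_G$. The number of walks of
length $\ell$ that start at a vertex $v$ is
$w_\ell(v)=(A_G^\ell\mathbf 1)_v$. The number of injective homomorphisms
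from $S$ to $G$ is $\inj(S,G)$.

\begin{definition}
A \emph{weighted graph} $F$ consists of a finite non-empty set $V(F)$, a
function $\alpha:V(F)\to\mathbb R\setminus\{0\}$, and a symmetric function
$\beta:V(F)^2\to\mathbb R$. For a graph $G$, we put
\[
\hom(G,F)=\sum_{\varphi:V(G)\to V(F)}\ \prod_{v\in V(G)}\alpha(\varphi(v))
\prod_{uv\in E(G)}\beta(\varphi(u),\varphi(v)).
\]
The summand is the \emph{weight} of $\varphi$. For a non-empty set
$U\subseteq V(F)$, we write $F[U]$ for the restriction of $F$ to $U$. A
class of weighted graphs is \emph{hereditary} if it is closed under such
restrictions.
\end{definition}

We regard a graph as a weighted graph in which $\alpha=1$ and $\beta$ is
the adjacency matrix. Then $\hom$ is the usual number of homomorphisms.

\begin{definition}
Let $\class L$ be a class of graphs and $\class F$ a class of weighted
graphs. The left and right profiles of $G$ \emph{restricted} to these
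classes are
\[
\hom(\class L,G)=(\hom(F,G)\mid F\in\class L),\qquad
\hom(G,\class F)=(\hom(G,F)\mid F\in\class F).
\]
A restricted profile \emph{determines} an equivalence relation $\equiv$ on
graphs if any two graphs with equal profiles are $\equiv$-equivalent. It
\emph{captures} $\equiv$ if the converse holds as well. It determines a
graph invariant if it determines the relation of agreeing on that
invariant.
\end{definition}

Two graphs $G$ and $H$ are \emph{fractionally isomorphic} if $A_GX=XA_H$
for some doubly stochastic matrix $X$. This holds exactly when color
refinement does not distinguish them. It also holds exactly when they
satisfy the same sentences of $\Clogic^2$, where $\Clogic^k$ is first-order
logic with counting quantifiers and $k$ variables \cite{Tinhofer86,CFI92}.
We will use the following two results.

\begin{theorem}\label{thm:dvorak}\cite{Dvorak10,DGR18}
For $k\geq2$, the left profile restricted to the graphs of treewidth less
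than $k$ captures $\Clogic^k$-equivalence. In particular, the left profile
restricted to trees captures fractional isomorphism.
\end{theorem}

\begin{theorem}\label{thm:akw}\cite{AKW21}
Let $\equiv$ be an equivalence relation on graphs that is implied by
$\Clogic^k$-equivalence for some $k\geq2$ and that relates only graphs with
the same number of vertices. Then $\equiv$ is not captured by the right
profile restricted to any class of graphs.
\end{theorem}

We also record a standard consequence of heredity. If $|V(G)|\leq|V(F)|$,
let $\bij(G,F)$ be the total weight of the bijections from $V(G)$ to
$V(F)$; this is $0$ if $|V(G)|<|V(F)|$. Inclusion-exclusion gives
\begin{equation}\label{eq:bij}
\bij(G,F)=\sum_{\emptyset\neq U\subseteq V(F)}(-1)^{|V(F)\setminus U|}
\hom(G,F[U]).
\end{equation}
Hence, if $F$ belongs to a hereditary class $\class F$, then $\bij(G,F)$
can be read off from $\hom(G,\class F)$.

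\section{Hereditary Right Profiles}\label{sec:right}

The following notion will govern the strength of a hereditary right
profile.

\begin{definition}
Let $p$ be a non-zero real multilinear polynomial in the variables
$x_{ij}$, where $1\leq i<j\leq t$. A weighted graph $F$ \emph{satisfies}
$p$ if
\[
p\big((\beta(u_i,u_j))_{i<j}\big)=0
\]
for all pairwise distinct $u_1,\dots,u_t\in V(F)$. It \emph{strongly
satisfies} $p$ if this holds for all $u_1,\dots,u_t\in V(F)$, distinct or
not. We call $p$ an \emph{identity of order $t$}. A class \emph{satisfies
an identity} if there is one $p$ that all its members satisfy.
\end{definition}

\begin{example}\label{ex:identities}
Vertex weights play no role in this definition, so they may be chosen
freely in the following classes.
\begin{enumerate}[(1)]
\item The graphs with no induced copy of a graph $K$ on $[t]$ satisfy
\[
\prod_{ij\in E(K)}x_{ij}\prod_{ij\notin E(K)}(1-x_{ij}).
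\]
The class $\class G$ satisfies no identity, since a multilinear polynomial
that vanishes at all $0$-$1$ points is zero.
\item The cliques with arbitrary loop weights satisfy $x_{12}-1$. These
targets give the Potts model with external fields, and with it the Tutte
polynomial and the chromatic symmetric function.
\item The weighted graphs in which $\beta$ has rank at most $r$ satisfy
$\det(x_{i,r+1+j})_{i,j\in[r+1]}$.
\end{enumerate}
\end{example}

We can now state our first main result.

\begin{theorem}\label{thm:main}
For every hereditary class $\class F$ of weighted graphs, the following
statements are equivalent:
\begin{enumerate}[(1)]\itemsep=0pt
\item The right profile restricted to $\class F$ captures isomorphism.
\item The right profile restricted to $\class F$ determines fractional
isomorphism.
\item $\class F$ satisfies no identity.
\end{enumerate}
If $\class F$ is a hereditary class of graphs, then these statements hold
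if and only if $\class F=\class G$.
\end{theorem}

We need three lemmas. The first removes the requirement that the vertices
in an identity be distinct.

\begin{lemma}\label{lem:strong}
If a class $\class F$ of weighted graphs satisfies an identity, then there
is an identity of some order $t\geq4$ that all members of $\class F$
strongly satisfy.
\end{lemma}

\begin{proof}
Suppose that $\class F$ satisfies an identity $p$ of order $s$. For each
pair $i<j$ in $[s]$, take a new index $n_{ij}>s$, and put
\[
p'=p\cdot\prod_{1\leq i<j\leq s}(x_{i,n_{ij}}-x_{j,n_{ij}}).
\]
The factors are non-zero and use disjoint sets of variables, so $p'$ is
non-zero and multilinear. If $u_1,\dots,u_s$ are distinct, then $p$
vanishes. If $u_i=u_j$, then the factor indexed by $i,j$ vanishes. Finally,
the order can be increased by adding indices that do not occur in $p'$.
\end{proof}

The second lemma turns an identity into a pair of graphs. Fix $t\geq4$, put
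$m=2^{\binom t2}$, and let $E_1,\dots,E_m$ list the edge sets of all graphs
on $[t]$, in any order. A \emph{frame} is a graph $B$ with the following
two properties.
\begin{itemize}\itemsep=0pt
\item $[m]\times[t]$ is an independent set of vertices of $B$. We call
$\{j\}\times[t]$ the $j$-th \emph{block}.
\item For every even permutation $\rho$ of $[m]$, the map
$(j,i)\mapsto(\rho(j),i)$ extends to an automorphism of $B$.
\end{itemize}
For a permutation $\sigma$ of $[m]$, let $B_\sigma$ be obtained from $B$ by
placing $E_{\sigma(j)}$ on the $j$-th block, for every $j$. That is, we
join $(j,i)$ to $(j,i')$ whenever $ii'\in E_{\sigma(j)}$. Let $\tau$ be the
transposition of $1$ and $2$.

\begin{lemma}\label{lem:det}
If $B$ is a frame and $F$ strongly satisfies an identity of order $t$, then
$\hom(B_{\mathrm{id}},F)=\hom(B_\tau,F)$.
\end{lemma}

\begin{proof}
For even $\rho$, the automorphism of $B$ that extends $\rho$ is an
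isomorphism from $B_{\sigma\rho}$ to $B_\sigma$. So $B_\sigma$ is
isomorphic to $B_{\mathrm{id}}$ if $\sigma$ is even, and to $B_\tau$ if
$\sigma$ is odd. Therefore,
\begin{equation}\label{eq:alt}
\frac{m!}{2}\big(\hom(B_{\mathrm{id}},F)-\hom(B_\tau,F)\big)
=\sum_\sigma\sgn(\sigma)\hom(B_\sigma,F).
\end{equation}
For $k\in[m]$, define $y_k:V(F)^t\to\mathbb R$ by
$y_k(u_1,\dots,u_t)=\prod_{ii'\in E_k}\beta(u_i,u_{i'})$. The sets $E_k$
correspond to the multilinear monomials. Hence the hypothesis on $F$ says
precisely that the functions $y_1,\dots,y_m$ are linearly dependent.

For a map $\varphi:V(B)\to V(F)$, let $R(\varphi)$ be its weight as a map
from $B$, and let $\varphi_j\in V(F)^t$ be its restriction to the $j$-th
block. The weight of $\varphi$ as a map from $B_\sigma$ is
$R(\varphi)\prod_jy_{\sigma(j)}(\varphi_j)$. Thus the right-hand side of
\eqref{eq:alt} equals
\[
\sum_\varphi R(\varphi)\det\big(y_k(\varphi_j)\big)_{j,k\in[m]}.
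\]
Each of these matrices has linearly dependent columns, so the sum is zero.
\end{proof}

The third lemma provides a frame in which the sign of $\sigma$ can
nevertheless be detected by counting walks. Its second part will be used in
Section~\ref{sec:left}.

\begin{lemma}\label{lem:pair}
For every $t\geq4$, there are graphs $G_t$ and $H_t$ such that:
\begin{enumerate}[(1)]\itemsep=0pt
\item $\hom(G_t,F)=\hom(H_t,F)$ for every weighted graph $F$ that strongly
satisfies an identity of order $t$.
\item The adjacency matrices of $G_t$ and $H_t$ are invertible.
\item There are $s\geq0$ and $\ell_1,\dots,\ell_s\in[4]$ with
\[
\sum_{v\in V(G_t)}\prod_{i=1}^sw_{\ell_i}(v)\neq
\sum_{v\in V(H_t)}\prod_{i=1}^sw_{\ell_i}(v).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the frame.} Put $\lambda_i=2^{2^i}$ for $i\in[t]$. Start with
the set $[m]\times[t]$, and add a vertex $z_\pi$ for every even permutation
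$\pi$ of $[m]$. For all $a\in[m]$ and $i\in[t]$, join $z_\pi$ to
$(\pi(a),i)$ by $a\lambda_i$ paths of length two, each with a new middle
vertex. The resulting graph $B$ is a frame, because an even permutation
$\rho$ of the blocks extends by $z_\pi\mapsto z_{\rho\pi}$.

For given $a$ and $j$, exactly $(m-1)!/2$ even permutations map $a$ to $j$.
Hence, in $B$, the vertex $z_\pi$ has degree $d$ and the vertex $(j,i)$ has
degree $M\lambda_i$, where
\[
d=\binom{m+1}{2}\sum_{i=1}^t\lambda_i,\qquad
M=\binom{m+1}{2}\frac{(m-1)!}{2}.
\]
Since $t\geq4$, we have $m\geq4\cdot2^t$, and so
$(m-1)!/2\geq2^{m-3}\geq2^{3\cdot2^t-3}\lambda_t>t^3\lambda_t$. It follows
that
\begin{equation}\label{eq:M}
M>d>2\qquad\text{and}\qquad M>t^3\lambda_t.
\end{equation}
In particular, in every $B_\sigma$ the vertices of degree $d$ are exactly
the vertices $z_\pi$.

\smallskip
\emph{Step 2: walks of length four.} Suppose that the $j$-th block of
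$B_\sigma$ carries the edge set $E$. Summing the degrees of the neighbors
of $(j,i)$ gives
\[
w_2((j,i))=2M\lambda_i+\sum_{i':\,ii'\in E}\big(M\lambda_{i'}+\deg_E(i')\big).
\]
So the number $b(E)=\sum_i\lambda_iw_2((j,i))$ depends only on $E$, and
\[
b(E)=2M\sum_{i=1}^t\lambda_i^2+2M\sum_{ii'\in E}\lambda_i\lambda_{i'}+r(E),
\qquad\text{where }0\leq r(E)\leq t^3\lambda_t.
\]
The products $\lambda_i\lambda_{i'}=2^{2^i+2^{i'}}$ with $i<i'$ are
distinct powers of two. Together with \eqref{eq:M}, this shows that $b$ is
injective. The function $b$ does not depend on the order in which the edge
sets were listed, so we may choose that order so that
$b(E_1)<\dots<b(E_m)$.

After two steps, a walk from $z_\pi$ is either back at $z_\pi$, which
happens in $d$ ways, or at some $(\pi(a),i)$, which happens in $a\lambda_i$
ways. Moreover, $w_2(z_\pi)=2d$. Hence, in $B_\sigma$,
\[
w_4(z_\pi)=2d^2+\sum_{a=1}^ma\cdot b(E_{\sigma\pi(a)}).
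\]
Put $W=2d^2+\sum_aa\cdot b(E_a)$. By the rearrangement inequality for
strictly increasing sequences, $w_4(z_\pi)=W$ holds if and only if
$\sigma\pi$ is the identity. Since $\pi$ is even, $B_{\mathrm{id}}$ has a
vertex with $w_1=d$ and $w_4=W$, while $B_\tau$ has no such vertex.

\smallskip
\emph{Step 3: pendant vertices.} For a graph $X$, let $X^*$ be obtained by
attaching one new pendant vertex to each vertex of $X$. Put
$G_t=(B_{\mathrm{id}})^*$ and $H_t=(B_\tau)^*$. The graph $B^*$ is a frame
and $(B^*)_\sigma=(B_\sigma)^*$, so (1) follows from Lemma~\ref{lem:det}.
The adjacency matrix of $X^*$ is
$\left(\begin{smallmatrix}A_X&I\\ I&0\end{smallmatrix}\right)$, which gives
(2).

Call $(w_1(v),\dots,w_4(v))$ the \emph{type} of $v$. In $X^*$, let $f_\ell$
and $g_\ell$ be the vectors of the values of $w_\ell$ at the old vertices
and at their pendant vertices, respectively. Then
\[
f_0=g_0=\mathbf 1,\qquad f_{\ell+1}=A_Xf_\ell+g_\ell,\qquad g_{\ell+1}=f_\ell.
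\]
So $f_\ell=P_\ell(A_X)\mathbf 1$ for a monic polynomial $P_\ell$ of degree
$\ell$ that does not depend on $X$. Therefore the type of an old vertex in
$X^*$ determines its type in $X$. The new vertices have degree $1$. By
Step~2, the type of $z_{\mathrm{id}}$ in $G_t$ is thus not the type of any
vertex of $H_t$.

Take a polynomial in four variables that is $1$ at this type and $0$ at all
other types occurring in $G_t$ or $H_t$. Its sum over the vertices of $G_t$
is positive, and its sum over the vertices of $H_t$ is zero. So one of its
monomials has different sums over the two graphs, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The direction (1) $\Rightarrow$ (2) is trivial.

For (2) $\Rightarrow$ (3), suppose that $\class F$ satisfies an identity,
and take $t$ from Lemma~\ref{lem:strong}. Then
$\hom(G_t,\class F)=\hom(H_t,\class F)$. The sums in
Lemma~\ref{lem:pair}(3) count the homomorphisms from the tree that consists
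of paths of lengths $\ell_1,\dots,\ell_s$ with a common end. By
Theorem~\ref{thm:dvorak}, the graphs $G_t$ and $H_t$ are not fractionally
isomorphic.

For (3) $\Rightarrow$ (1), suppose that
$\hom(G,\class F)=\hom(H,\class F)$, where $n=|V(G)|\geq|V(H)|$. For
$X\in\{G,H\}$, define the multilinear polynomial
\[
p_X=\sum_\pi\prod_{uv\in E(X)}x_{\pi(u)\pi(v)},
\]
where $\pi$ ranges over the bijections from $V(X)$ to $[n]$ and
$x_{ji}=x_{ij}$. Let $F\in\class F$, and let $U=\{u_1,\dots,u_n\}$ be a set
of $n$ vertices of $F$. Then
\[
\bij(X,F[U])=\alpha(u_1)\cdots\alpha(u_n)\cdot
p_X\big((\beta(u_i,u_j))_{i<j}\big).
\]
By \eqref{eq:bij}, the left-hand side is the same for $G$ and $H$. Vertex
weights are non-zero, so $p_G-p_H$ vanishes on all such tuples. As
$\class F$ satisfies no identity, we get $p_G=p_H$. Since $p_G\neq0$, the
two polynomials have a monomial in common. Hence $G$ and $H$ are isomorphic
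to the same graph on $[n]$.

The last assertion follows from Example~\ref{ex:identities}(1), because a
hereditary class of graphs other than $\class G$ omits some graph as an
induced subgraph.
\end{proof}

We make two remarks. First, the direction (2) $\Rightarrow$ (3) does not
use heredity. Thus, if the right profile restricted to an \emph{arbitrary}
class of graphs determines fractional isomorphism, then every graph is an
induced subgraph of a member of the class. This remains true when vertex
weights are allowed. In particular, the perfect graphs do not suffice.

Second, no hereditary right profile captures a relation that implies
fractional isomorphism and is weaker than isomorphism. This covers
$\Clogic^k$-equivalence for $k\geq2$, now also for weighted targets. It
covers as well relations such as quantum isomorphism, without any need to
compare them with $\Clogic^k$-equivalence as in Theorem~\ref{thm:akw}.

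\section{Left Profiles vs.\ Hereditary Right Profiles}\label{sec:left}

Call a class of graphs \emph{topological} if it is closed under taking
subgraphs and under subdividing edges. Examples are the forests, the planar
graphs, and, for $k\geq2$, the graphs of treewidth at most $k$ and the
graphs of maximum degree at most $k$. By Theorem~\ref{thm:main}, no
hereditary right profile weaker than isomorphism determines the left
profile restricted to forests. Our second main result gives the exact
extent of this phenomenon.

\begin{theorem}\label{thm:dichotomy}
For every topological class $\class L$, the following statements are
equivalent:
\begin{enumerate}[(1)]\itemsep=0pt
\item Some star $K_{1,s}$ is not a minor of any graph in $\class L$.
\item The left profile restricted to $\class L$ is determined by the right
profile restricted to some hereditary class of graphs other than
$\class G$.
\item The left profile restricted to $\class L$ is determined by the right
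profile restricted to some hereditary class of weighted graphs, and this
right profile does not capture isomorphism.
\end{enumerate}
\end{theorem}

We use the following notation. For a multigraph $T$, possibly with loops, a
function $\ell:E(T)\to\{0,1,2,\dots\}$, and a graph $G$, put
\[
h(T,\ell,G)=\sum_{\psi:V(T)\to V(G)}\ \prod_{e\in E(T)}
\big(A_G^{\ell(e)}\big)_{\psi(e^-),\psi(e^+)},
\]
where $e^-$ and $e^+$ are the ends of $e$. If $\ell$ is positive and
replacing each edge $e$ by a path of length $\ell(e)$ yields a graph $F$,
then $h(T,\ell,G)=\hom(F,G)$.

The direction (1) $\Rightarrow$ (2) rests on three lemmas. The first is a
standard fact about star minors.

\begin{lemma}\label{lem:star}
Let $s\geq3$, and let $F$ be a connected graph with no $K_{1,s}$ minor.
Then $F$ has fewer than $s^3$ vertices of degree at least $3$, and $F$ is a
subdivision of a multigraph with at most $s^4$ edges.
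\end{lemma}

\begin{proof}
All degrees in $F$ are less than $s$, so at most $s^2$ vertices lie within
distance two of any given vertex. If $s^3$ vertices had degree at least
$3$, we could greedily choose $s$ of them at pairwise distance at least
three. The edges at these vertices form disjoint stars, so they extend to a
spanning tree. This tree has at least $s+2$ leaves, and contracting its
inner edges produces a $K_{1,s}$ minor. This proves the first assertion.

The second is clear if $F$ is a path or a cycle. Otherwise, suppress all
vertices of degree two. Every remaining edge has an end of degree at least
$3$, so at most $s^3\cdot s$ edges remain.
\end{proof}

The next lemma says that homomorphism counts from all subdivisions of a
fixed multigraph depend only on subgraphs of bounded degree. This is so
even though the homomorphic images of these subdivisions have unbounded
degree.

\begin{lemma}\label{lem:cofactor}
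Let $T$ be a multigraph with at most $c$ edges, where $c\geq1$. Let $G$ and
$H$ be graphs on $[n]$ such that $\inj(S,G)=\inj(S,H)$ for every graph $S$
on $[n]$ of maximum degree at most $2c$. Then $h(T,\ell,G)=h(T,\ell,H)$ for
every $\ell$.
\end{lemma}

\begin{proof}
Take a variable $z_e$ for each edge of $T$. By Cramer's rule, we have the
equation of formal power series
\begin{equation}\label{eq:series}
\sum_\ell h(T,\ell,G)\prod_ez_e^{\ell(e)}
=\frac{\sum_\psi\prod_e\adj(I-z_eA_G)_{\psi(e^-),\psi(e^+)}}
{\prod_e\det(I-z_eA_G)},
\end{equation}
where $\adj$ denotes the adjugate matrix. Regard the $\binom n2$ entries of
$A_G$ above the diagonal as variables. Let $Q$ be the coefficient of a
monomial in the $z_e$ in the numerator or in the denominator. Then $Q$ is a
polynomial in these variables, and it is invariant under permutations of
$[n]$.

Each term of a minor uses every row and every column at most once. So the
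variables occurring in a monomial of $Q$ form a graph $S$ on $[n]$ of
maximum degree at most $2c$. At a graph on $[n]$, this monomial has value
$1$ if the graph contains all edges of $S$, and value $0$ otherwise. Its
average over the $n!$ relabellings of $G$ is therefore $\inj(S,G)/n!$.

Since $Q$ is invariant, its value at $G$ equals its average over these
relabellings. Hence $Q$ has the same value at $G$ and at $H$. It follows
that the series \eqref{eq:series} is the same for both graphs.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $\class S$ be a class of graphs that is closed under subgraphs and
contains all edgeless graphs. Then
$\class F=\{\overline S\mid S\in\class S\}$ is hereditary. If
$\hom(G,\class F)=\hom(H,\class F)$, then $G$ and $H$ have the same number
$n$ of vertices, and $\inj(S,G)=\inj(S,H)$ for every $S\in\class S$ on
$[n]$.
\end{lemma}

\begin{proof}
Heredity is clear. The class $\class F$ contains all cliques, so $G$ and
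$H$ have the same chromatic polynomial, whose degree is their number of
vertices. For $S\in\class S$ on $[n]$, the number $\bij(G,\overline S)$
counts the bijections from $[n]$ to $V(G)$ that map no edge of $S$ to an
edge of $G$. By inclusion-exclusion,
\[
\inj(S,G)=\sum_{S'}(-1)^{|E(S')|}\,\bij(G,\overline{S'}),
\]
where $S'$ ranges over the spanning subgraphs of $S$. By \eqref{eq:bij},
each term is the same for $G$ and $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
For (1) $\Rightarrow$ (2), we may assume that $s\geq3$. Let $\class F$
consist of the complements of the graphs of maximum degree at most $2s^4$.
This class is hereditary and differs from $\class G$. Suppose that
$\hom(G,\class F)=\hom(H,\class F)$. Lemmas \ref{lem:complement},
\ref{lem:cofactor}, and \ref{lem:star} give $\hom(F,G)=\hom(F,H)$ for every
connected $F\in\class L$. For the other members of $\class L$, we multiply
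over the connected components.

The direction (2) $\Rightarrow$ (3) follows from Theorem~\ref{thm:main}.

For (3) $\Rightarrow$ (1), let $\class F$ be as in (3). By
Theorem~\ref{thm:main}, it satisfies an identity. By Lemmas
\ref{lem:strong} and \ref{lem:pair}, we have
$\hom(G_t,\class F)=\hom(H_t,\class F)$ for some $t$. Towards a
contradiction, assume that every star is a minor of a graph in $\class L$.
We show that $\hom(\class L,G_t)\neq\hom(\class L,H_t)$.

Let $\ell_1,\dots,\ell_s$ be as in Lemma~\ref{lem:pair}(3). A graph with a
$K_{1,s+3}$ minor contains a tree with at least $s+3$ leaves: take a
spanning tree of the central branch set and one edge to each of the other
branch sets. So $\class L$ contains such a tree $T$. Choose $s$ of its
leaves. Let $\ell$ take the values $\ell_1,\dots,\ell_s$ on the edges at
these leaves, and the value $0$ on all other edges. An edge of value $0$
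forces its two ends to have the same image. Hence, for every graph $X$,
\[
h(T,\ell,X)=\sum_{v\in V(X)}\prod_{i=1}^sw_{\ell_i}(v),
\]
and so $h(T,\ell,G_t)\neq h(T,\ell,H_t)$.

The block diagonal matrix with blocks $A_{G_t}$ and $A_{H_t}$ is
invertible. By the Cayley-Hamilton theorem, there are numbers
$c_1,\dots,c_N$ such that
\[
I=c_1A_X+c_2A_X^2+\dots+c_NA_X^N\qquad\text{for both }X=G_t\text{ and }X=H_t.
\]
Substitute this expression at every edge of value $0$, and expand. This
writes $h(T,\ell,X)$ as a linear combination of numbers $\hom(T',X)$, where
each $T'$ is a subdivision of $T$. The coefficients are the same for $G_t$
and $H_t$. Thus $\hom(T',G_t)\neq\hom(T',H_t)$ for one of these graphs
$T'$, and $T'\in\class L$.
\end{proof}

The graphs of maximum degree at most two form a topological class with no
$K_{1,3}$ minor. Homomorphism counts from these graphs include the traces
of all powers of the adjacency matrix. So there is a proper hereditary
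class whose right profile determines cospectrality, although by
\cite{AKW21} there is no class of graphs whose right profile captures it.

As for capturing, the two families of profiles have just one relation in
common.

\begin{corollary}\label{cor:both}
Isomorphism is the only equivalence relation that is captured both by the
left profile restricted to a topological class and by the right profile
restricted to a hereditary class of graphs.
\end{corollary}

\begin{proof}
Isomorphism is captured on both sides by $\class G$. Suppose that another
relation $\equiv$ is captured on the left by a topological class $\class L$
and on the right by a hereditary class $\class F$ of graphs. Then
$\class F\neq\class G$. By Theorem~\ref{thm:dichotomy}, the class
$\class L$ excludes some $K_{1,s}$ with $s\geq3$ as a minor. By
Lemma~\ref{lem:star}, deleting fewer than $s^3$ vertices from a connected
member of $\class L$ leaves only paths and cycles. So $\class L$ has
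bounded treewidth. By Theorem~\ref{thm:dvorak}, the relation $\equiv$ is
implied by $\Clogic^k$-equivalence for some $k$. Since $K_1\in\class L$, it
relates only graphs with the same number of vertices. This contradicts
Theorem~\ref{thm:akw}.
\end{proof}

\section{Extensions and Discussion}\label{sec:extensions}

\subsection{The Size of Indistinguishable Graphs}

The graphs in Lemma~\ref{lem:pair} are very large. When the targets have no
large cliques, a different construction gives graphs of quadratic size. A
\emph{$k$-clique} in a weighted graph is a set of $k$ vertices such that
$\beta(u,v)\neq0$ for all distinct $u$ and $v$ in the set.

\begin{theorem}\label{thm:small}
For every $q\geq1$, there are graphs $X_0$ and $X_1$ on the same set of
$O(q^2)$ vertices that are not fractionally isomorphic and satisfy
$\hom(X_0,F)=\hom(X_1,F)$ for every weighted graph $F$ with no
$(q+1)$-clique.
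\end{theorem}

\begin{proof}
Put $k=q+1$ and $r=\binom k2$, and let $\{i_1,j_1\},\dots,\{i_r,j_r\}$ list
the two-element subsets of $[k]$. Below, $b$, $c$, and $\varepsilon$ range
over the integers modulo $2$. The graph $X_\varepsilon$ consists of:
\begin{itemize}\itemsep=0pt
\item a clique on vertices $a_1,\dots,a_k$;
\item vertices $u_s^b$ for $0\leq s\leq r$;
\item vertices $v_s^{b,c}$ for $1\leq s\leq r$, where $v_s^{b,c}$ is
adjacent to $u_{s-1}^b$ and $u_s^{b+c}$, and also to $a_{i_s}$ if $c=0$ and
to $a_{j_s}$ if $c=1$;
\item a vertex $x$ adjacent to $u_0^0$ and a vertex $y$ adjacent to
$u_r^\varepsilon$;
\item pendant vertices that raise the degrees of $a_1,\dots,a_k,x,y$ to
$3k+1,\dots,4k+2$, respectively.
\end{itemize}
There are $O(k^2)$ vertices. Those other than $a_1,\dots,a_k,x,y$ have
degree at most $4$.

Let $F$ have no $k$-clique, and fix the images of $a_1,\dots,a_k$ in $F$.
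We claim that the maps extending this choice have the same total weight for
$X_0$ and for $X_1$. If the images are distinct, then all these maps have
weight zero. Otherwise, $a_{i_s}$ and $a_{j_s}$ have the same image for
some $s$. Let $\theta$ be the permutation of the vertices given by
\[
v_s^{b,c}\mapsto v_s^{b,c+1},\qquad
u_{s'}^b\mapsto u_{s'}^{b+1}\ \ (s'\geq s),\qquad
v_{s'}^{b,c}\mapsto v_{s'}^{b+1,c}\ \ (s'>s),
\]
and fixing all other vertices. It maps the edges of $X_0$ to those of
$X_1$, except that $a_{i_s}$ and $a_{j_s}$ are interchanged as neighbors of
the four vertices $v_s^{b,c}$. This interchange does not affect weights,
because the two vertices have the same image. So
$\varphi\mapsto\varphi\circ\theta$ is a weight-preserving bijection from
the extensions for $X_1$ to those for $X_0$. This proves the claim, and
hence $\hom(X_0,F)=\hom(X_1,F)$.

Now consider the following property: there is a walk $p_0,\dots,p_{2r+2}$
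from $x$ to $y$ that avoids $a_1,\dots,a_k$ and in which $p_{2s}$ is
adjacent to $a_{i_s}$ for every $s\in[r]$. The vertices
$a_1,\dots,a_k,x,y$ are identified by their degrees, and a walk can be
described by alternating two variables. So one $\Clogic^2$-sentence
expresses the property in both graphs.

Because of its length, such a walk must advance at every step through the
layers $x,u_0,v_1,u_1,\dots,v_r,u_r,y$. The adjacency condition forces
$c=0$ in every layer $v_s$. Hence the walk is
$x,u_0^0,v_1^{0,0},u_1^0,\dots,u_r^0,y$. It exists in $X_0$ and not in
$X_1$, so the two graphs are not fractionally isomorphic.
\end{proof}

In particular, weighted targets with $o(\sqrt n)$ vertices do not determine
fractional isomorphism of $n$-vertex graphs. Markstr\"om
\cite{Markstrom14} asked for the growth of the least number $f(q)$ of
vertices of two non-isomorphic graphs that no weighted target with $q$
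vertices distinguishes, and he observed that $f(q)>q$.
Theorem~\ref{thm:small} gives $f(q)=O(q^2)$.

For general hereditary classes, no polynomial bound is possible. The proof
uses the counting argument of Lov\'asz, M\"uller, and Nash-Williams from
edge reconstruction; see \cite{NashWilliams78}.

\begin{proposition}
Let $k\geq2$, and let $\class F$ be the class of graphs with no independent
set of size $k$. If $G$ and $H$ are non-isomorphic and
$\hom(G,\class F)=\hom(H,\class F)$, then they have at least $2^{(k-2)/2}$
vertices.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:complement}, both graphs have $n$ vertices, and
$\inj(S,G)=\inj(S,H)$ for every graph $S$ on $[n]$ with no $k$-clique.
Since $G\not\cong H$, there is a graph $S$ on $[n]$ with
$\delta=\inj(S,G)-\inj(S,H)\neq0$. Choose $S$ with as few edges as
possible. It contains a $k$-clique $U$.

For a set $P$ of pairs from $U$, count the bijections from $[n]$ to $V(G)$
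that map all edges of $S$ not inside $U$ to edges, and that map a pair
inside $U$ to an edge exactly when it lies in $P$. By inclusion-exclusion
and the minimality of $S$, this number differs by $\pm\delta$ from the
corresponding number for $H$. So one of the two numbers is positive. Hence
each of the $2^{\binom k2}$ graphs on $U$ is induced by an ordered
$k$-tuple of vertices of $G$ or of $H$. This gives
$2^{\binom k2}\leq2n^k$, and the bound follows.
\end{proof}

\subsection{The Boolean Semiring}

The \emph{Boolean left profile} of $G$ restricted to $\class L$ records
only which members of $\class L$ have a homomorphism to $G$. Let
$\omega_f$ denote the fractional clique number, which equals the fractional
chromatic number. Atserias, Kolaitis, and Wu \cite{AKW21} asked whether
equality of $\omega_f$ is captured by a restriction of this profile. The
answer is negative.

\begin{proposition}
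There is no class $\class L$ of graphs such that the Boolean left profile
restricted to $\class L$ captures the relation
$\omega_f(G)=\omega_f(H)$.
\end{proposition}

\begin{proof}
Suppose that $\class L$ is such a class. Every bipartite graph maps to both
$K_2$ and $K_3$, and $\omega_f(K_2)\neq\omega_f(K_3)$. So $\class L$
contains a non-bipartite graph $D$, say with $n$ vertices.

By a theorem of Erd\H{o}s \cite{Erdos59}, there is a graph $Y$ of girth
greater than $n$ whose independent sets all have fewer than $|V(Y)|/n$
vertices. Then $\omega_f(Y)>n\geq\omega_f(D)$. The value of $\omega_f$ on a
disjoint union is the maximum of its values on the parts, so $Y$ and the
disjoint union $Y\oplus D$ have the same fractional clique number. The
graph $D$ maps to $Y\oplus D$. It does not map to $Y$, since its image
would contain an odd cycle of length at most $n$. This is a contradiction.
\end{proof}

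\section{Concluding Remarks}

We characterized the hereditary classes of weighted graphs whose right
profile captures isomorphism, and we showed that all the others fail to
determine fractional isomorphism. We also identified the topological
classes whose left profile such a weaker right profile can determine.

The program of \cite{AKW21} concerns arbitrary classes, and our
characterizations do not go that far: they require heredity on the right
and closure under subgraphs and subdivisions on the left. A natural next
step is to drop closure under subdivisions in
Theorem~\ref{thm:dichotomy}. For instance, we do not know whether a proper
hereditary right profile can determine the outcome of two rounds of color
refinement. It also remains open whether the bound $f(q)=O(q^2)$ is sharp,
that is, whether weighted targets with $O(\sqrt n)$ vertices determine
every $n$-vertex graph.

\end{document}
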